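\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp density bounds for the parabolic Ginzburg-Landau equation]{Sharp density bounds for the limiting motion of the parabolic Ginzburg-Landau equation}
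\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q56, 35K58, 53E10}
\keywords{Ginzburg-Landau, Brakke flow, density gap, clearing-out, infinite energy}

\begin{abstract}
We consider solutions of the parabolic Ginzburg-Landau equation in dimension $d\ge2$ whose energy is locally of order $|\ln\e|$, with no initial or boundary condition. We show that the concentrated energy converges to a Brakke flow whose density, divided by $\pi$, lies almost everywhere in $\{1\}\cup[2,+\infty)$. This set is optimal. More precisely, the density lies in $\{1\}\cup[3,+\infty)$ where the degree is $\pm1$, and in $\{2\}\cup[4,+\infty)$ where the degree is $0$. We deduce the clearing-out theorem of Bethuel, Orlandi and Smets with its best constant. These results sharpen and localize the work of C\^ote and C\^ote on infinite energy data, and establish the parabolic statements suggested by Pigati and Stern.
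\end{abstract}

\maketitle

\section{Introduction}

This paper is about the behaviour, as $\e\to0$, of complex valued solutions of the parabolic Ginzburg-Landau equation in space dimension $d\ge2$,
\begin{equation}\label{pgl}\tag{PGL$_\e$}
\partial_tu_\e-\Delta u_\e=\frac1{\e^2}u_\e(1-|u_\e|^2).
\end{equation}
The potential, the energy density and the normalized energy measures are
\[ V_\e(u)=\frac{(1-|u|^2)^2}{4\e^2},\qquad e_\e(u)=\frac{|\nabla u|^2}2+V_\e(u),\qquad \mu_\e^t=\frac{e_\e(u_\e)(x,t)}{|\ln\e|}\,dx. \]
The topology of $u=u_1+iu_2$ is recorded by its spatial Jacobian $Ju=du_1\wedge du_2$.

The model to keep in mind is the planar vortex $\Psi(re^{i\vartheta})=f(r)e^{i\vartheta}$ of degree one. It gives a stationary solution $\Psi(z/\e)$ of \eqref{pgl} in the variables $(y,z)\in\R^{d-2}\times\R^2$. Its normalized energy and its Jacobian both concentrate on the plane $\{z=0\}$, with density $\pi$.

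For the Cauchy problem with total initial energy $O(|\ln\e|)$, Bethuel, Orlandi and Smets \cite{BOS} proved that the limit of $\mu_\e^t$ is the sum of two parts. One is diffuse and governed by the heat equation. The other is $(d-2)$-rectifiable and moves by mean curvature in the sense of Brakke. This completed a program of Ambrosio and Soner \cite{AS}. The theorem was carried over to closed manifolds by Colinet \cite{Col}. It was extended to data of infinite energy by D.~C\^ote and R.~C\^ote \cite[Theorems 1.1 and 1.2]{CC}, under the assumption
\begin{equation}\label{H1}
u_\e^0\in L^\infty(\R^d),\qquad \sup_{x\in\R^d}\int_{B(x,1)}e_\e(u_\e^0)\le M_0|\ln\e|.
\end{equation}
In these works, the lower bound on the density of the concentrated part is a non explicit function $\eta(t)>0$. In particular, they do not exclude filaments that are lighter than a single vortex.

\medskip

More is known in two special situations. In the plane, quantization results are available, see \cite{BOS2,Ser}. For \emph{stationary} solutions in any dimension, Pigati and Stern \cite{PS} proved that the density, divided by $\pi$, belongs to $\{1\}\cup[2,+\infty)$. Using the helical solutions of D\'avila, del Pino, Medina and Rodiac \cite{DDMR}, they also showed that all these values occur. (By contrast, the limiting flow of the self-dual gauged equation is integral \cite{PPS}.) In \cite[Remark 1.8]{PS}, they suggest that their theorem should have a parabolic version, leading to a sharp form of the clearing-out theorem \cite[Theorem 1]{BOS}.

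\bigskip

We prove both statements here, the first one in a stronger form which takes the degree into account. We also replace \eqref{H1} by a purely local assumption. Let $U\subset\R^d$ be open, $I$ be an open interval, and $\Omega=U\times I$. We consider smooth solutions of \eqref{pgl} on $\Omega$, indexed by a sequence $\e\to0$, such that
\begin{equation}\label{H}\tag{$H_{\loc}$}
\limsup_{\e\to0}\frac1{|\ln\e|}\int_Ke_\e(u_\e)\,dxdt<+\infty\quad\text{for every compact }K\subset\Omega.
\end{equation}

\begin{thm}\label{thA}
Assume \eqref{H}. There exist a subsequence, a relatively closed set $\Sigma\subset\Omega$ with time slices $\Sigma^t$, and a smooth field $\xi:\Omega\to\R^d$ which is locally the spatial gradient of a solution of the heat equation, with the following properties.
\begin{enumerate}
\item $|u_\e|\to1$ locally uniformly in $\Omega\setminus\Sigma$, and $\Sigma^t$ has locally finite $\cH^{d-2}$ measure for every $t\in I$.
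\item For every $t\in I$, $\mu_\e^t\rightharpoonup\mu_*^t=\frac12|\xi(\cdot,t)|^2dx+\nu_*^t$ as measures, and $Ju_\e(\cdot,t)\to J_*^t$ as distributions, where
\[ \nu_*^t=\pi\,\theta(\cdot,t)\,\cH^{d-2}\llcorner\Sigma^t,\qquad|J_*^t|=\pi\,\kappa(\cdot,t)\,\cH^{d-2}\llcorner\Sigma^t. \]
The density $\theta$ is locally bounded, and the degree $\kappa$ takes values in $\N=\{0,1,\dots\}$.
\item $\Sigma^t$ is $(d-2)$-rectifiable for a.e.\ $t$, and $(\nu_*^t)_{t\in I}$ is a Brakke flow (see Proposition \ref{p:brakke}).
\item For a.e.\ $t$ and $\cH^{d-2}$-a.e.\ $x\in\Sigma^t$,
\begin{equation}\label{gap}
\theta\in\begin{cases}\{2\}\cup[4,+\infty)&\text{if }\kappa=0,\\ \{1\}\cup[3,+\infty)&\text{if }\kappa=1,\\ [\kappa,+\infty)&\text{if }\kappa\ge2.\end{cases}
\end{equation}
In particular, $\theta\in\{1\}\cup[2,+\infty)$.
\end{enumerate}
\end{thm}

The main point is (4). In dimension $d\ge3$ it is, to our knowledge, new even for data of finite energy. The exclusion of $\theta\in(2,4)$ when $\kappa=0$, and of $\theta\in[2,3)$ when $\kappa=1$, also goes beyond the stationary theorem of \cite{PS}. The set $\{1\}\cup[2,+\infty)$ cannot be reduced, and every isolated value and every endpoint in \eqref{gap} is attained (Section \ref{s:opt}).

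For the Cauchy problem, the theorem covers unbounded data whose energy has Gaussian growth.

\begin{cor}\label{corA}
Let $T>0$, and let $u_\e^0\in H^1_\loc(\R^d)$ satisfy
\begin{equation}\label{gauss}
\int_{\R^d}e_\e(u_\e^0)\exp\left(-\frac{|x|^2}{2T}\right)dx\le M_0|\ln\e|.
\end{equation}
Then \eqref{pgl} has a unique solution with data $u_\e^0$, in the sense of Proposition \ref{p:cauchy}, and Theorem \ref{thA} applies on $\R^d\times(0,T)$.
\end{cor}

Assumption \eqref{H1} implies \eqref{gauss} for every $T$, with a constant depending on $T$. Hence Theorem \ref{thA} holds on $\R^d\times(0,+\infty)$ in the setting of \cite{CC}, and there one can take $\eta(t)=\pi$.

Our last result identifies the best constant in the clearing-out theorem.

\begin{thm}\label{thB}
Let $0<\eta<\pi(4\pi)^{\frac{d-2}2}$ and $0<\sigma<1$. There exists $\e_0=\e_0(d,\eta,\sigma)>0$ such that, if $\e<\e_0$ and $u_\e^0\in H^1_\loc(\R^d)$ satisfies
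\[ \int_{\R^d}e_\e(u_\e^0)\exp\left(-\frac{|x|^2}4\right)dx\le\eta|\ln\e|, \]
then the corresponding solution satisfies $|u_\e(0,1)|\ge1-\sigma$. This fails for every $\eta>\pi(4\pi)^{\frac{d-2}2}$.
\end{thm}

Let us say what the proofs owe to earlier work. We use three results without proof: the non sharp clearing-out theorem of \cite{BOS}, the compactness of Jacobians \cite{JS,ABO,SS}, and the rectifiability criterion of \cite{AS}. They are stated as Theorems \ref{t:BOS}, \ref{t:jac} and \ref{t:AS}. Parts (1)--(3) of Theorem \ref{thA} follow the general scheme of \cite{AS,BOS}. The strategy for (4) is that of Pigati and Stern. The energy of a two-dimensional slice is expressed through the degrees of clusters of vortices. The potential is then bounded above by the drop of energy between two scales, and below by the degrees.

The main obstacle to this strategy is that \cite{PS} relies on a bound for $\int V_\e(u_\e)$, independent of $\e$, which comes from the elliptic theory. We replace it by an $O(\e^2)$ bound on the space-time volume of the vorticity set. The corresponding elliptic bound is proved in \cite{BBO} by a covering argument. That argument does not fit the time lag in the parabolic monotonicity formula, and we use a quadratic inequality instead. Two other ingredients are needed. We localize the clearing-out by observing that, over times much shorter than $\e$, a solution is insensitive to what happens at distance one. And we use a strict form of a Modica type inequality, which is what opens the gap $(2,4)$.

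We leave two questions open: whether every non integer pair $(\kappa,\theta)$ allowed by \eqref{gap} occurs, and whether non integer densities can arise from data of total energy $O(|\ln\e|)$.

\bigskip

Section \ref{s:pde} contains the estimates at fixed $\e$ and the proof of Corollary \ref{corA}. Parts (1)--(3) of Theorem \ref{thA} are proved in Section \ref{s:limit}, and part (4) in Section \ref{s:density}. Section \ref{s:sharp} deals with Theorem \ref{thB} and with optimality.

\section{Local PDE analysis of \texorpdfstring{\eqref{pgl}}{(PGL)}}\label{s:pde}

\subsection{Notation and statement of the estimates}

A solution in dimension $2$ is a solution in dimension $3$ which does not depend on $x_3$, and our theorems for $d=2$ follow in this way from the case $d=3$. So we assume $d\ge3$, and set
\[ n=d-2,\qquad L=|\ln\e|. \]
We write $u,e,V$ for $u_\e,e_\e(u_\e),V_\e(u_\e)$. For $p=(x,t)$, let $Q(p,r)=B(x,r)\times(t-r^2,t+r^2)$. For $a,b\in\mathbb C$, $a\cdot b$ is the real scalar product and $a\wedge b=a_1b_2-a_2b_1$. Except in the discussion of the Cauchy problem, \eqref{H} is assumed and statements hold for $\e$ small enough. Constants $c,C$ never depend on $\e$, and $C(d)$ depends only on $d$.

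For $0<\sigma\le\frac12$, the vorticity set is $\cV_\sigma=\{p\in\Omega:|u(p)|\le1-\sigma\}$. Fix a smooth function $\beta_0$, constant near $0$, with $\beta_0(s)=1/s$ for $s\ge\frac12$, and let
\[ v=\beta_0(|u|)u,\qquad j=v\wedge\nabla v,\qquad F_{ik}=\partial_ij_k-\partial_kj_i=2\,\partial_iv\wedge\partial_kv. \]
At each time $F$ is a closed $2$-form, and it vanishes outside $\cV_{1/2}$.

In the next three statements, $K\subset\Omega$ is compact.

\begin{prop}\label{p:point}
On $K$ we have $|u|^2\le1+C\e^2$ and $|\nabla u|\le C(d)/\e$, hence $|F|\le C(d)\e^{-2}\one_{\cV_{1/2}}$. Moreover there is $c_0=c_0(d)>0$ such that, for each $\sigma\in(0,\frac14]$,
\begin{equation}\label{modica}
\e^2|\nabla u|^2\le1-|u|^2-c_0\one_{\cV_{1/4}}\quad\text{on }K\cap\cV_\sigma.
\end{equation}
\end{prop}

\begin{thm}[Local clearing-out]\label{t:clear}
Let $\sigma\in(0,\frac12]$ and $\delta\in(0,1)$. There exist $c,r_0>0$ and $\lambda\ge1$ such that, for $p_0=(x_0,t_0)\in K\cap\cV_\sigma$ and $\e^{1-\delta}\le r\le r_0$,
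\begin{equation}\label{clear}
\int_{B(x_0,\lambda r)}e(x,t_0-r^2)\,dx\ge c\,r^nL\qquad\text{and}\qquad\int_{Q(p_0,r)}e\ge c\,r^dL.
\end{equation}
\end{thm}

\begin{thm}[Volume of the vorticity set]\label{t:vol}
For each $\sigma\in(0,\frac12]$, the Lebesgue measure of $K\cap\cV_\sigma$ is at most $C\e^2$. Furthermore,
\begin{equation}\label{reduc}
\int_K\Big(V+|\nabla u-ivj|^2+|u\wedge\nabla u-j|^2+\big|e-\tfrac12|j|^2\big|\Big)=o(L),
\end{equation}
and $2Ju-F\to0$ in $\mathcal D'(U)$ at every time.
\end{thm}

\subsection{Pointwise bounds}

The non strict form of \eqref{modica} is known for stationary solutions, see \cite{Smy,PS}.

\begin{proof}[Proof of Proposition \ref{p:point}]
Let $w$ solve (PGL$_1$) on $B(0,R)\times(-R^2,0]$. Then $s=|w|^2-1$ satisfies $\partial_ts-\Delta s\le-2s^2$ where it is positive. The Keller-Osserman barrier
\[ (2d+12)\left(\frac{R^2}{(R^2-|x|^2)^2}+\frac1{t+R^2}\right) \]
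is a supersolution of this inequality, and is infinite on the parabolic boundary. Hence
\begin{equation}\label{KO}
|w(0,0)|^2\le1+C(d)R^{-2}.
\end{equation}
Interior parabolic estimates then bound all derivatives of $w$ at $(0,0)$ in terms of $d$ and $R$. The first assertions follow by scaling.

It also follows that the set $\mathcal S$ of solutions of (PGL$_1$) on $\R^d\times\R$ is compact in $C^\infty_\loc$, and that $|w|\le1$ for $w\in\mathcal S$. The function $f=|\nabla w|^2+|w|^2-1$ satisfies
\begin{equation}\label{bochner}
(\Delta-\partial_t)f=2|\nabla^2w|^2+4|w\cdot\nabla w|^2+2|w|^2f.
\end{equation}
Let $\bar f$ be the supremum of $f$ over all points and all $w\in\mathcal S$. It is non negative because $1\in\mathcal S$, and it is attained by compactness and translation invariance. Suppose that $f(x_0,t_0)=\bar f$. The strong maximum principle gives $f=\bar f$ for $t\le t_0$, and then $\nabla^2w=0$ there by \eqref{bochner}. Since $w$ is bounded, $\nabla w=0$ for $t\le t_0$. Therefore $\bar f=0$ and $|w(x_0,t_0)|=1$.

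By compactness again, $f\le-2c(\sigma)<0$ wherever $|w|\le1-\sigma$, uniformly in $w\in\mathcal S$. Blow-ups of $u$ at scale $\e$ around points of $K$ subconverge to elements of $\mathcal S$. This gives \eqref{modica} with $c_0=c(\frac14)$.
\end{proof}

\subsection{Monotonicity formulas and the Cauchy problem}

Solutions of \eqref{pgl} satisfy
\begin{gather}
\partial_te=-|\partial_tu|^2+\Div(\partial_tu\cdot\nabla u),\label{law1}\\
\Div(e\Id-\nabla u\otimes\nabla u)=-\partial_tu\cdot\nabla u,\label{law2}\\
\Div(u\wedge\nabla u)=u\wedge\partial_tu.\label{law3}
\end{gather}
For a smooth $\chi(x,t)$ with compact support in $x$, \eqref{law1} gives
\begin{equation}\label{semi}
\frac d{dt}\int\chi^2e+\frac12\int\chi^2|\partial_tu|^2\le\int\big(\partial_t(\chi^2)+4|\nabla\chi|^2\big)e.
\end{equation}
Thus \eqref{H} implies, for every compact $K\subset\Omega$ with time slices $K^t$,
\begin{equation}\label{bounds}
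\sup_t\int_{K^t}e(x,t)\,dx+\int_K|\partial_tu|^2\le CL.
\end{equation}

We now recall Struwe's monotonicity formula \cite{Str}, in local form. Let $\phi\ge0$. Test \eqref{law1} with $\phi$ and \eqref{law2} with $\nabla\phi$, and discard the square $\phi|\partial_tu+\phi^{-1}\nabla\phi\cdot\nabla u|^2$. This gives
\begin{equation}\label{struwe}
\frac d{dt}\int\phi e\le\int(\partial_t\phi+\Delta\phi)e-\int\Big(\nabla^2\phi-\frac{\nabla\phi\otimes\nabla\phi}\phi\Big):\nabla u\otimes\nabla u.
\end{equation}
Let $\chi\in C_c^\infty(U;[0,1])$ be equal to $1$ near the spatial projection of $K$. For $p_0=(x_0,t_0)\in K$ and $\tau=t_0-t>0$, set
\[ G_{p_0}(x,t)=(4\pi\tau)^{-n/2}\exp\left(-\frac{|x-x_0|^2}{4\tau}\right),\qquad\cE(p_0,r)=\int(\chi^2G_{p_0}e)(x,t_0-r^2)\,dx. \]
Take $\phi=\chi^2G_{p_0}$ in \eqref{struwe}. The terms without derivatives of $\chi$ add up to $-\tau^{-1}\int\phi V\le0$. The others are $O(L)$, since $G_{p_0}$ and $\nabla G_{p_0}$ are bounded on $\Supp\nabla\chi$. Hence, for some $r_0>0$,
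\begin{equation}\label{mono}
r\mapsto\cE(p_0,r)+CLr^2\quad\text{is non decreasing on }(0,r_0].
\end{equation}
Using this with $p_0=(x,t+r^2)$, on a slightly larger compact set, we obtain for a smaller $r_0$
\begin{equation}\label{morrey}
\int_{B(x,r)}e(\cdot,t)\le Cr^nL\qquad\text{for }(x,t)\in K,\ r\le r_0.
\end{equation}

We also need a formula at fixed time. Multiplying \eqref{law2} by $x-x_0$ and integrating on $B(x_0,r)$, we find
\begin{equation}\label{ellmono}
\frac d{dr}\left(\frac1{r^n}\int_{B(x_0,r)}e\right)\ge\frac2{r^{n+1}}\int_{B(x_0,r)}V-\frac1{r^n}\int_{B(x_0,r)}|\partial_tu||\nabla u|.
\end{equation}

\begin{prop}\label{p:cauchy}
Let $\e,T>0$ and $\varpi(x,t)=\exp\big(-\frac{|x|^2}{2(T-t)}\big)$. Let $u^0\in H^1_\loc(\R^d)$ be such that $E_0:=\int e_\e(u^0)\varpi(\cdot,0)<+\infty$. There is a unique smooth solution $u$ of \eqref{pgl} on $\R^d\times(0,T)$ such that $\int|u(\cdot,t)-u^0|^2\varpi(\cdot,t)\to0$ as $t\to0$. It satisfies $\int(e\varpi)(\cdot,t)\le E_0$ for $0<t<T$. If $T=2$, then also
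\begin{equation}\label{globmono}
\int(eG_{(0,1)})(\cdot,t)\le(4\pi)^{-n/2}E_0\qquad\text{for }0<t<1.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{KO}, a solution on $\R^d\times(0,T)$ and its derivatives are bounded for $t\ge\tau>0$, by constants independent of the solution. So we may integrate by parts against $\varpi$. We have $\partial_t\varpi+|\nabla\varpi|^2/(2\varpi)=0$, and the map $u\mapsto|u|^2u$ is monotone. For two solutions $u,u'$, this gives
\[ \frac d{dt}\int e\varpi\le0,\qquad\frac d{dt}\int|u-u'|^2\varpi\le\frac2{\e^2}\int|u-u'|^2\varpi. \]
Uniqueness follows. For existence, approximate $u^0$ by $C_c^\infty$ functions in the $H^1$ and $L^4$ norms with weight $\varpi(\cdot,0)$. The corresponding bounded solutions form a Cauchy sequence in $L^2(\varpi(\cdot,t)dx)$, uniformly in $t$. They therefore converge in $C^\infty_\loc(\R^d\times(0,T))$ to a solution with data $u^0$. The two inequalities hold for the approximations, the second one by \eqref{struwe} with $\phi=G_{(0,1)}$. They pass to the limit by Fatou's lemma.
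\end{proof}

In particular \eqref{gauss} implies \eqref{H} on $\R^d\times(0,T)$, so that Corollary \ref{corA} follows from Theorem \ref{thA}.

\subsection{Proof of the local clearing-out}

\begin{thm}[{\cite[Theorem 1]{BOS}}]\label{t:BOS}
For each $\sigma>0$ there is $\eta_1=\eta_1(d,\sigma)>0$ with the following property. Let $0<\e<1$, and let $u$ solve \eqref{pgl} on $\R^d\times[0,+\infty)$ with bounded data $u^0$ of finite energy. If $\int e_\e(u^0)\exp(-|x|^2/4)\,dx\le\eta_1|\ln\e|$, then $|u(0,1)|\ge1-\sigma$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{t:clear}]
We may assume $\delta\le\frac13$. Let first $\e^{1-\delta}\le r\le\e^{2/3}$. Let $\tilde u$ be the solution on the whole space which equals $1+\chi(u-1)$ at time $t_1=t_0-r^2$. Fix $a>0$, independent of $p_0$, such that $\chi=1$ on $B(x_0,a)$.

On $B(x_0,a)\times[t_1,t_0]$, the function $f=|u-\tilde u|^2$ is at most $16$, vanishes at time $t_1$, and satisfies $\partial_tf-\Delta f\le2\e^{-2}f$. By comparison,
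\[ f(x,t)\le32\exp\left(\frac{3(t-t_1)}{\e^2}-\frac a{\e\sqrt d}\right)\sum_{i=1}^d\cosh\frac{(x-x_0)_i}\e. \]
Since $r^2\le\e^{4/3}$, we get $f(p_0)=o(1)$, and so $|\tilde u(p_0)|<1-\sigma/2$. Theorem \ref{t:BOS}, rescaled by $r$, yields
\[ \frac1{r^n}\int e_\e(\tilde u)(x,t_1)\exp\left(-\frac{|x-x_0|^2}{4r^2}\right)dx\ge\eta_1\ln\frac r\e\ge\eta_1\delta L. \]
The contribution of $\{|x-x_0|\ge a\}$ is $o(1)$, because $e_\e(\tilde u)(\cdot,t_1)\le C\e^{-2}$. Thus $\cE(p_0,r)\ge cL$. By \eqref{mono}, this remains true for $\e^{2/3}\le r\le r_0$, with smaller $c$ and $r_0$.

By \eqref{morrey} and \eqref{bounds}, the region $\{|x-x_0|\ge\lambda r\}$ contributes at most $C\exp(-\lambda^2/8)L$ to $\cE(p_0,r)$. Taking $\lambda$ large gives the first inequality in \eqref{clear}. For the second one, apply the first with $\delta/2$ in place of $\delta$ and with all radii in $[r/(2\lambda),r/\lambda]$, and integrate in time.
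\end{proof}

\subsection{Proof of the volume bound}

\begin{proof}[Proof of Theorem \ref{t:vol}]
\emph{Step 1.} Let $m^t=\e^{-2}\one_{K\cap\cV_\sigma}(\cdot,t)\,dx$ and $\bar m=\int m^t(\R^d)\,dt$. We must bound $\bar m$. Observe that $m^t\le CV\,dx$. Integrating \eqref{ellmono} and using \eqref{morrey}, we get for $(x,t)\in K$
\[ \int_{\e^{1/2}}^{\e^{1/4}}\frac{m^t(B(x,r))}{r^n}\frac{dr}r\le CL+C\int_{\e^{1/2}}^{\e^{1/4}}\frac1{r^n}\int_{B(x,r)}|\partial_tu||\nabla u|\,dr. \]
We integrate this against $dm^t(x)\,dt$. By \eqref{morrey}, every ball of radius $r$ has $m^t$ measure at most $Cr^nL$. So Fubini's theorem and \eqref{bounds} show that the last term contributes at most $C\e^{1/4}L^2$. Hence there is $r\in[\e^{1/2},\e^{1/4}]$ such that
\begin{equation}\label{quad}
\iint m^t(B(x,r))\,dm^t(x)\,dt\le Cr^n(\bar m+1).
\end{equation}
Tile space-time by boxes $S\times I'$, where $S$ is a cube of diameter $r/2$ and $I'$ is an interval of length $r^2$. By \eqref{clear} and \eqref{H}, at most $Cr^{-d}$ boxes meet $K\cap\cV_\sigma$. Summing over these boxes, the Cauchy-Schwarz inequality and \eqref{quad} give
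\[ \bar m^2=\Big(\sum\int_{I'}m^t(S)\,dt\Big)^2\le Cr^{2-d}\sum\int_{I'}m^t(S)^2\,dt\le C(\bar m+1). \]
Therefore $\bar m\le C$.

\medskip

\emph{Step 2.} Let $s=1-|u|^2$. By Step 1 and Proposition \ref{p:point}, the energy in $K\cap\cV_\sigma$ is $O(1)$ for each $\sigma$, whereas $|s|\le2\sigma$ on $K\setminus\cV_\sigma$. Hence $\int_K|s||\nabla u|^2=o(L)$, for every compact $K$. We multiply the equation
\[ \partial_ts-\Delta s+2\e^{-2}|u|^2s=2|\nabla u|^2 \]
by $s$ times a space-time cut-off, and obtain $\int_K(|\nabla s|^2+\e^{-2}|u|^2s^2)=o(L)$.

The set $\cV_{1/2}$ contributes $O(1)$ to \eqref{reduc}. Outside this set, $\nabla u=(\nabla|u|+i|u|j)v$ and $u\wedge\nabla u=|u|^2j$, so \eqref{reduc} follows. Finally, $|u\wedge\nabla u-j|\le C|s||\nabla u|\le C\e\,e$ everywhere. By \eqref{bounds} this tends to $0$ in $L^1_\loc(U)$ at every time, and taking the curl gives $2Ju-F\to0$.
\end{proof}

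\section{The limiting measure and its evolution}\label{s:limit}

We quote two results. In the first one, the compactness and the structure of the limit are due to Jerrard and Soner \cite{JS} (see also \cite{ABO}). The convergence at every time is due to Sandier and Serfaty \cite[Theorem 3]{SS}.

\begin{thm}\label{t:jac}
Let $(u_\e)$ be smooth maps on $\Omega$ satisfying \eqref{bounds}. Their space-time Jacobians are bounded in $\mathcal D'(\Omega)$. Along a subsequence, $Ju_\e(\cdot,t)\to J_*^t$ in $\mathcal D'(U)$ for every $t\in I$, and $J_*^t/\pi$ is the Hodge dual of a locally rectifiable $n$-current with integer multiplicity.
\end{thm}

\begin{thm}[{\cite[Theorem 3.8]{AS}, see also \cite{ADHR}}]\label{t:AS}
Let $\nu$ be a Radon measure on $U$ whose upper $n$-density is positive $\nu$-a.e. Let $A$ be a field of symmetric matrices with $-\Id\le A\le\Id$ and $\Tr A=n$. If $\Div(A\nu)$ is a Radon measure, then $\nu$ is $n$-rectifiable.
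\end{thm}

\subsection{Decomposition of the limiting measure}

By \eqref{law1} and \eqref{bounds}, the functions $t\mapsto\mu_\e^t(\phi)$ are bounded in $BV_\loc(I)$ for each $\phi\in C_c^1(U)$. By Helly's theorem, we may assume that $\mu_\e^t\rightharpoonup\mu_*^t$ for every $t$. We may also assume that the conclusion of Theorem \ref{t:jac} holds, and that $\cV_{1/2}$ converges to a relatively closed set $\Sigma$. Convergence of sets is meant in the sense of Kuratowski: every point of $\Sigma$ is a limit of points of $\cV_{1/2}$, and every cluster point in $\Omega$ of such points lies in $\Sigma$.

Finally, we may assume that
\[ L^{-1/2}(u\wedge\nabla u,\ u\wedge\partial_tu)\rightharpoonup(\xi,\xi_0)\quad\text{in }L^2_\loc(\Omega). \]
The limit is curl free in space-time, by Theorem \ref{t:jac}. So locally $(\xi,\xi_0)=(\nabla\Phi,\partial_t\Phi)$, and $\Phi$ solves the heat equation by \eqref{law3}. We set
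\[ \nu_*^t=\mu_*^t\llcorner\Sigma^t,\qquad\mu_*=\mu_*^t\,dt,\qquad\nu_*=\nu_*^t\,dt. \]

\begin{prop}\label{p:dec}
Parts (1) and (2) of Theorem \ref{thA} hold. Moreover $\Sigma=\Supp\nu_*$, and $\cV_\sigma\to\Sigma$ for every $\sigma\in(0,\frac12]$.
\end{prop}

\begin{proof}
Let $p=(x,t)\in\Omega$ be a cluster point of points $(x_\e,t_\e)\in\cV_\sigma$. We pass to the limit in \eqref{clear}, using the radius $(r^2+t_\e-t)^{1/2}$ in the first inequality. For small $r$, and with locally uniform constants, we get
\begin{equation}\label{lower}
\mu_*^{t-r^2}(\overline B(x,\lambda r))\ge cr^n,\qquad\mu_*(\overline Q(p,r))\ge cr^d.
\end{equation}
By the first bound, a compact part of $\Sigma^t$ is covered by $Cr^{-n}$ balls of radius $3\lambda r$. So $\cH^n\llcorner\Sigma^t$ is locally finite, and $\Sigma$ is Lebesgue negligible.

On a cylinder compactly contained in $\Omega\setminus\Sigma$, write $u=|u|e^{i\varphi}$, so that $j=\nabla\varphi$. After subtracting constants, $\varphi/\sqrt L\to\Phi$ weakly in $H^1$ and strongly in $L^2$. Testing \eqref{law3} with $\chi\varphi/L$, where $\chi$ is a cut-off in the cylinder, gives
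\[ \frac1L\int\chi\,(u\wedge\nabla u)\cdot j\to-\int\Phi\,(\xi\cdot\nabla\chi+\chi\xi_0)=\int\chi|\xi|^2. \]
With \eqref{reduc}, this proves that
\begin{equation}\label{strong}
j/\sqrt L\to\xi\quad\text{strongly in }L^2_\loc(\Omega\setminus\Sigma),
\end{equation}
and that $\mu_*=\frac12|\xi|^2dxdt$ outside $\Sigma$. If now $\chi$ is a spatial cut-off in the cylinder, then $t\mapsto\mu_*^t(\chi^2)-Ct$ is non increasing by \eqref{semi}. It agrees with the continuous function $\frac12\int\chi^2|\xi|^2dx-Ct$ for a.e.\ $t$, and therefore for all $t$. Thus $\mu_*^t=\frac12|\xi|^2dx+\nu_*^t$ for every $t$.

By \eqref{morrey}, $\nu_*^t\le C\cH^n\llcorner\Sigma^t$ locally, which defines $\theta$. Since $2Ju-F\to0$, the measure $J_*^t$ is supported in $\Sigma^t$, which defines $\kappa$.

The diffuse part of $\mu_*$ gives mass $O(r^{d+2})$ to $Q(p,r)$. So the second bound in \eqref{lower} shows that all cluster points of $\cV_\sigma$ lie in $\Supp\nu_*\subset\Sigma$. Since $\cV_{1/2}\subset\cV_\sigma$, the last assertions follow, as does the convergence of $|u|$.
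\end{proof}

\subsection{Brakke's inequality}

After a further extraction,
\[ \frac{\nabla u\otimes\nabla u}L\rightharpoonup\mathbf M,\qquad-\frac{\partial_tu\cdot\nabla u}L\rightharpoonup\mathbf h,\qquad\frac{|\partial_tu|^2}L\rightharpoonup\omega_* \]
as measures on $\Omega$.

\begin{prop}\label{p:brakke}
For a.e.\ $t$, the measure $\nu_*^t$ is $n$-rectifiable and has a generalized mean curvature $H$, which is orthogonal to its tangent plane $T$. We have $H\in L^2_\loc(\nu_*)$ and, identifying planes with orthogonal projections, $\mathbf M\llcorner\Sigma=T^\perp\nu_*$. For all $t_1<t_2$ in $I$ and all non negative $\phi\in C_c^1(\Omega)$,
\begin{equation}\label{brakke}
\nu_*^{t_2}(\phi(\cdot,t_2))-\nu_*^{t_1}(\phi(\cdot,t_1))\le\int_{t_1}^{t_2}\!\!\int\big(\partial_t\phi+\nabla\phi\cdot H-\phi|H|^2\big)\,d\nu_*^t\,dt.
\end{equation}
\end{prop}

\begin{proof}
Outside $\Sigma$, \eqref{reduc} and \eqref{strong} give $\mathbf M=\xi\otimes\xi$ and $\mathbf h=-\xi_0\xi$, while $\omega_*\ge\xi_0^2$ by lower semicontinuity. On $\Sigma$ we have $\mathbf M=M\nu_*$ with $M\ge0$, and $\Tr M=2$ because $\int_KV=o(L)$. Expanding $|\partial_tu+X\cdot\nabla u|^2\ge0$, we get
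\begin{equation}\label{square}
\omega_*\ge2X\cdot\mathbf h-\mathbf MX\cdot X\qquad\text{for all }X\in\R^d.
\end{equation}
In particular $\mathbf h\ll\mu_*$, and we write $\mathbf h\llcorner\Sigma=H\nu_*$.

Pass to the limit in \eqref{law2}, and subtract the identity $\Div(\frac12|\xi|^2\Id-\xi\otimes\xi)=-\xi_0\xi$. With $A=\Id-M$, we obtain
\[ \Div(A\nu_*^t)=H\nu_*^t\qquad\text{for a.e.\ }t. \]
The upper $n$-density of $\nu_*^t=\pi\theta\cH^n\llcorner\Sigma^t$ is positive $\nu_*^t$-a.e., so $\nu_*^t$ is rectifiable by Theorem \ref{t:AS}. Blowing up at a typical point $x$ gives $\Div(A(x)\cH^n\llcorner T)=0$, which means that $A(x)$ vanishes on $T^\perp$. Since $A\le\Id$ and $\Tr A=n$, we conclude that $A=T$. Hence $M=T^\perp$, and $H$ is the mean curvature.

By \eqref{square}, the density of $\omega_*$ with respect to $\nu_*$ is at least $\sup_X(2X\cdot H-|T^\perp X|^2)$. This forces $H\perp T$ and $\omega_*\llcorner\Sigma\ge|H|^2\nu_*$.

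Finally, test \eqref{law1} with $\phi$ on $U\times(t_1,t_2)$ and let $\e\to0$. The dissipation term is lower semicontinuous. The other terms converge, since by \eqref{bounds} neither $e/L$ nor $|\partial_tu||\nabla u|/L$ concentrates in time. Subtracting the identity $\partial_t\frac12|\xi|^2=-\xi_0^2+\Div(\xi_0\xi)$ gives \eqref{brakke}.
\end{proof}

\subsection{Blow-up at a typical point}

\begin{lem}\label{l:tangent}
For a.e.\ $t$ and $\cH^n$-a.e.\ $x\in\Sigma^t$, the following holds at $p=(x,t)$. We have $\theta(p)>0$ and $\omega_*(Q(p,r))=o(r^n)$. For $\phi\in C_c^1(\R^d)$ and $\phi_r=\phi((\cdot-x)/r)$,
\begin{equation}\label{static}
r^{-n}\mu_*^{t+r^2s}(\phi_r)\to\pi\theta(p)\int_T\phi\,d\cH^n\quad\text{as }r\to0,\text{ locally uniformly in }s\in\R.
\end{equation}
\end{lem}

\begin{proof}
For all but countably many $t$ we have $\omega_*(U\times\{t\})=0$. Fix such a $t$, a number $a>0$, and open sets $U'\Subset U''\Subset U$. By Vitali's covering lemma, the set of $x\in U'$ where $\limsup_{r\to0}r^{-n}\omega_*(Q(p,r))>a$ has $\cH^n$ measure at most $Ca^{-1}\omega_*(U''\times(t-\tau,t+\tau))$, for every small $\tau>0$. It is therefore negligible, and $\omega_*(Q(p,r))=o(r^n)$ for $\cH^n$-a.e.\ $x$.

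Let $x$ be such a point. If $\Supp\phi\subset B(0,R)$ and $|s|<R^2$, then \eqref{law1} and \eqref{morrey} give
\[ |\mu_*^{t+r^2s}(\phi_r)-\mu_*^t(\phi_r)|\le C\omega_*(Q(p,Rr))+Cr^{n/2}\omega_*(Q(p,Rr))^{1/2}=o(r^n). \]
If $x\in\Sigma^t$, this and \eqref{lower} show that $\nu_*^t$ has positive lower $n$-density at $x$. That density vanishes $\cH^n$-a.e.\ on $\{\theta=0\}$, so $\theta>0$ a.e.\ on $\Sigma^t$. Now \eqref{static} follows from the rectifiability of $\nu_*^t$.
\end{proof}

As $\theta>0$ a.e., the set $\Sigma^t$ is itself rectifiable for a.e.\ $t$. Part (3) of Theorem \ref{thA} is proved.

\section{Values of the limiting density}\label{s:density}

\subsection{Reduction to a static plane}

We write $x=(y,z)\in\R^n\times\R^2$ and $P=\{z=0\}$. Balls of $\R^n$ are denoted by $B^n(y,r)$, and $\omega_n$ is the volume of the unit one. Disks of $\R^2$ are denoted by $D(a,r)$. When the center is the origin, we write $B^n_r$ and $D_r$.

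\begin{thm}\label{t:flat}
Let $u_\e$ be solutions of \eqref{pgl} on open sets which exhaust $\R^d\times\R$. Assume that, for some constant $\theta>0$,
\begin{equation}\label{flat}
\mu_\e^t\,dt\rightharpoonup\pi\theta\,(\cH^n\llcorner P)\,dt,\qquad\frac{|\partial_tu|^2}L\to0\ \text{ in }L^1_\loc.
\end{equation}
Assume also that $u(0,\cdot,0)$ has degree $k$ on $\partial D_1$. Then $\theta$ and $\kappa=|k|$ satisfy \eqref{gap}.
\end{thm}

The results of Sections \ref{s:pde} and \ref{s:limit} are local, so they apply to any sequence satisfying \eqref{flat}. Propositions \ref{p:dec} and \ref{p:brakke} give
\begin{equation}\label{flat2}
\cV_\sigma\to P\times\R,\qquad\frac{|\nabla_yu|^2}L\to0\ \text{ in }L^1_\loc.
\end{equation}
In particular, the degree of $u(y,\cdot,t)$ on $\partial D_1$ is well defined, and is independent of $(y,t)$ in any fixed bounded set.

\begin{proof}[Proof of Theorem \ref{thA} (4), assuming Theorem \ref{t:flat}]
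Let $p=(x,t)$ be as in Lemma \ref{l:tangent}, and rotate so that $T=P$. Discarding another $\cH^n$-negligible set of points $x$, we may assume that the blow-up of $J_*^t$ at $x$ is $\pi k\,dz_1\wedge dz_2\,\cH^n\llcorner P$, with $|k|=\kappa(p)$.

The map $\tilde u(x',s)=u_\e(x+r_\e x',t+r_\e^2s)$ solves the equation with parameter $\e/r_\e$. Fix test functions $\psi(y)$ with $\int\psi=1$, and $\chi\in C_c^\infty(D_1)$ with $\chi=1$ near $0$. If $r_\e\to0$ slowly enough, then $|\ln(\e/r_\e)|\sim L$, the sequence $\tilde u$ satisfies \eqref{flat} with $\theta=\theta(p)$, and $\int\psi\chi\,(J\tilde u)_{z_1z_2}(\cdot,0)\to\pi k$. By \eqref{flat2} and Stokes' theorem, $\int\psi\chi\,\tilde F_{z_1z_2}(\cdot,0)$ is $2\pi$ times the degree of $\tilde u(0,\cdot,0)$ on $\partial D_1$. By the last assertion of Theorem \ref{t:vol}, this degree is $k$. So Theorem \ref{t:flat} applies.
\end{proof}

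In the rest of this section we prove Theorem \ref{t:flat}. We pass to subsequences freely.

\subsection{Selection of good slices}

Let $W_R=B_R^n\times(-R^2,R^2)$. Fix $\zeta\in C_c^\infty(B_4^n\times D_4;[0,1])$ equal to $1$ on $B^n_3\times D_3$. Let $\Gamma$ be the fundamental solution of $\Delta$ in $\R^d$. At each time, the field generated by the vorticity is
\[ b_l=\sum_{i=1}^d\partial_i\Gamma*(\zeta F_{il}),\qquad1\le l\le d. \]
To each slice $(y,t)$ we attach three quantities:
\begin{align*}
g(y,t)&=\frac1L\int_{D_1}\Big(|\partial_tu|^2+|\nabla_yu|^2+\big|e-\tfrac12|b|^2\big|\Big)dz+\left|\frac1L\int_{D_1}e\,dz-\pi\theta\right|,\\
m(y,t)&=\int_{\R^2}\zeta|F|\,dz,\qquad\qquad\Pi_\sigma(y,t)=\int_{D_1}V\,\one_{\cV_\sigma}\,dz.
\end{align*}
By Proposition \ref{p:point} and Theorem \ref{t:vol}, $m$ is bounded in $L^1(\R^n\times(-1,1))$.

\begin{lem}\label{l:g}
Along a subsequence, $g\to0$ in $L^1(W_2)$.
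\end{lem}

\begin{proof}
The first two terms of $g$ are handled by \eqref{flat} and \eqref{flat2}. The Hodge decomposition of $\zeta j$ reads
\[ \zeta j-b=\nabla\Gamma*\Div\big(\zeta(j-u\wedge\nabla u)\big)+\nabla\Gamma*(\zeta\,u\wedge\partial_tu)+O\big(|\nabla\Gamma|*(|\nabla\zeta||\nabla u|)\big), \]
where we used \eqref{law3}. We estimate it in $L^2$ of the set $\{(y,t)\in W_2,\ z\in D_1\}$. The first two terms are $o(\sqrt L)$, by \eqref{reduc} and \eqref{flat}. The third one is pointwise at most $C\|\nabla u(\cdot,t)\|_{L^1(\Supp\zeta)}$. This is $o(\sqrt L)$ in $L^2(dt)$, since the energy concentrates on the negligible set $P$. With \eqref{reduc}, this takes care of $e-\frac12|b|^2$.

For the last term of $g$, we use the argument of Allard's constancy lemma \cite{All}. Let $\chi\in C_c^\infty(D_1;[0,1])$ equal $1$ near $0$, and let $E(y,t)=L^{-1}\int\chi e\,dz$. By \eqref{flat}, it suffices to show that $E\to\pi\theta$ in $L^1_\loc$. The $y$ components of \eqref{law2} give $\nabla_yE=\Div_yS+R$, where
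\[ S=\frac1L\int\chi\,\nabla_yu\otimes\nabla_yu\,dz,\qquad R=-\frac1L\int(\chi\,\partial_tu+\nabla\chi\cdot\nabla_zu)\cdot\nabla_yu\,dz. \]
Along a subsequence and for a.e.\ $t$, we have $S,R\to0$ in $L^1_\loc(\R^n)$ and $E\rightharpoonup\pi\theta$ as measures.

Fix such a $t$ and a non negative $\psi\in C_c^\infty(\R^n)$, and let $f=\psi(E-\pi\theta)$. Then $\nabla f=\Div(\psi S)+R'$, where $R'$ is supported in $\Supp\psi$ and $R'\rightharpoonup0$ as measures. Convolve with the gradient of the fundamental solution of $\Delta$ in $\R^n$. This writes $f$ as a sum of two terms. The first tends to $0$ in measure, by the weak $L^1$ estimate of Calder\'on and Zygmund. The second tends to $0$ in $L^1_\loc$, because the kernel is locally integrable. So $f\to0$ in measure. As $f\ge-\pi\theta\psi$ and $\int f\to0$, we get $\int|f|=\int f+2\int f^-\to0$. We conclude by dominated convergence in $t$, using \eqref{bounds}.
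\end{proof}

Let $\gamma_\e=\|g\|_{L^1(W_2)}^{1/2}+\e$ and $\Lambda\ge1$. We say that $(y,t)\in W_1$ is \emph{$\Lambda$-good} if
\begin{itemize}
\item the averages of $g$ on $B^n(y,r)\times\{t\}$ and on $B^n(y,r)\times(t-r^2,t+r^2)$ are at most $\gamma_\e$, for all $r\le1$;
\item the average of $m$ on $B^n(y,r)\times\{t\}$ is at most $\Lambda$, for all $r>0$.
\end{itemize}
At such a point $g(y,t)\le\gamma_\e$, by continuity. The Euclidean and parabolic maximal inequalities give
\begin{equation}\label{goodmeas}
\big|\{(y,t)\in W_1:(y,t)\text{ is not }\Lambda\text{-good}\}\big|\le C/\Lambda+o(1).
\end{equation}

\subsection{Energy and potential of a good slice}

The next proposition is the parabolic counterpart of the estimates of \cite{PS}. The number $N(\alpha)$ is the sum of the squared degrees of the clusters seen at scale $\e^\alpha$.

\begin{prop}\label{p:slice}
Let $\Lambda\ge1$, $\delta\in(0,\frac14)$, $\sigma\in(0,\frac14]$, and let $(y_\e,t_\e)$ be $\Lambda$-good points. After extraction, there are integers $k_1,\dots,k_q$ with sum $k$, and a step function $N$ on $(0,1-\delta)$, with the following properties. Each value of $N$ has the form $\sum_\cC\big(\sum_{i\in\cC}k_i\big)^2$, where $\cC$ runs over the classes of a partition of $\{1,\dots,q\}$. Moreover:
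\begin{enumerate}
\item[(a)] $\displaystyle0\le\theta-\int_0^{1-2\delta}N(\alpha)\,d\alpha\le C(d)\Lambda^2\delta$.
\item[(b)] If the $k_i$ are not all zero, then, with $c_1=c_1(d)>0$,
\[ \liminf_{\e\to0}\Pi_\sigma(y_\e,t_\e)\ge\frac\pi4(1-4\sigma^2)\sum_i|k_i|+c_1. \]
\item[(c)] Let $a>0$. If the average of $\Pi_\sigma$ on $B^n(y_\e,r)\times\{t_\e\}$ is at least $a-o(1)$, uniformly in $r\le\frac12$, then $N\ge2a/\pi$ a.e.
\end{enumerate}
\end{prop}

\begin{proof}
We translate $u$ and $\zeta$ so that $(y_\e,t_\e)=(0,0)$. Set $\rho=\e^{1-\delta}$ and $\|(y,t)\|=\max(|y|,|t|^{1/2})$. Let $\cV'$ be the part of $\cV_\sigma$ where $\|(y,t)\|\le5$ and $|z|\le4$. By \eqref{flat2}, it is not empty, and $z=o(1)$ on it.

\medskip

\emph{Step 1. The vorticity lies in finitely many thin cones.} We claim that for each $(y,z,t)\in\cV'$ with $r:=\|(y,t)\|\ge\rho$, there is $(y',z',t')\in\cV'$ such that
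\begin{equation}\label{half}
\|(y',t')\|\le r/2,\qquad|z-z'|\le o(1)\,r,
\end{equation}
with a uniform $o(1)$. It suffices to check this along a subsequence of any given sequence of such points. If $r$ stays away from $0$, it follows from \eqref{flat2}.

If $r\to0$, consider $\tilde u(y',z',t')=u(ry',z+rz',r^2t')$. Its parameter $\tilde\e=\e/r$ satisfies $\delta L\le|\ln\tilde\e|\le L$. The bound on the parabolic averages of $g$ shows that $\tilde u$ satisfies \eqref{H} on $\R^d\times\R$, and that $\partial_t\tilde u$ and $\nabla_y\tilde u$ are $o(\sqrt L)$ in $L^2_\loc$. By \eqref{law1} and \eqref{law2}, its limiting energy measure is invariant under translations in $(y',t')$. So is the support $\tilde\Sigma$ of the singular part of this measure. By Proposition \ref{p:dec}, $\tilde\Sigma$ is the limit of the rescaled sets $\cV_\sigma$. It contains a point with $z'=0$, hence it contains the origin. This proves \eqref{half}.

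Let $Z$ be a maximal $2\rho$-separated subset of $\{z:(y,z,t)\in\cV'\text{ for some }\|(y,t)\|\le\rho\}$. The points of $Z$ give disjoint cylinders of radius $\rho$, and by \eqref{clear} each of them carries energy at least $c\rho^dL$. They lie in $\{\|(y,t)\|\le2\rho,\ z\in D_1\}$, where the energy is at most $C\rho^dL$ by the bound on $g$. So the cardinality of $Z$ is bounded.

After extraction, each mutual distance in $Z$ is either $O(\rho)$ or much larger than $\rho$. We keep one point from each group of points at mutual distance $O(\rho)$, and call these points $a_1,\dots,a_q$. Thus $a_i\to0$, and $|a_i-a_l|/\rho\to+\infty$ for $i\ne l$. Let $s(z)=\min_i|z-a_i|$. Iterating \eqref{half} and summing a geometric series, we obtain
\begin{equation}\label{cone}
s(z)\le o(1)|y|+C_1\rho\qquad\text{for }(y,z,0)\in\cV'.
\end{equation}

From now on we work at time $0$, and omit it from the notation. Let $k_i$ be the degree of $u(y,\cdot)$ on $\partial D(a_i,2C_1\rho)$. By \eqref{cone}, it is the same for all $|y|\le\rho$, and $\sum k_i=k$. We have $2\pi k_i=\int_{D(a_i,2C_1\rho)}F_{z_1z_2}\,dz$, and averaging in $y$ gives $\sum|k_i|\le C\Lambda$. So we may assume that $q$ and the $k_i$ are independent of $\e$, and that
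\[ \alpha_{il}=\lim_{\e\to0}\frac{\ln|a_i-a_l|}{\ln\e}\in[0,1-\delta] \]
exists for $i\ne l$. We call $\alpha\in(0,1-\delta)$ \emph{regular} if it differs from all the $\alpha_{il}$. The relation ``$i=l$ or $\alpha_{il}>\alpha$'' is an equivalence relation, and its classes are the \emph{clusters} at level $\alpha$. For a cluster $\cC$, let $k_\cC=\sum_{i\in\cC}k_i$, and let $a_\cC$ be one of its points. We define
\[ N(\alpha)=\sum_\cC k_\cC^2. \]
If $[\beta,\beta']$ consists of regular values, the clusters are the same on this whole interval. Their diameters are $o(\e^{\beta'})$, and their mutual distances are much larger than $\e^\beta$.

\medskip

\emph{Step 2. The field $b$ away from the vortices.} Let
\[ b^0(z)=\sum_ik_i\frac{(z-a_i)^\perp}{|z-a_i|^2}\in\{0\}\times\R^2. \]
Fix $\alpha<1-\delta$ and $R\ge1$. We claim that, uniformly for $z\in D_1$ with $s=s(z)\ge\e^\alpha$ and for $|y|\le Rs$,
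\begin{equation}\label{field}
|b(y,z)|\le\frac Cs,\qquad\text{and}\qquad|b(y,z)-b^0(z)|=\frac{o(1)}s\ \text{ if }s\le\frac1L.
\end{equation}
Let $x=(y,z)$ and $x'=(y',z')\in\Supp(\zeta F)$. If $|y'|\le2Rs$, then $s(z')\le s/2$ by \eqref{cone}. Otherwise $|y-y'|\ge|y'|/2$. In both cases $|x-x'|\ge c(s+|y'|)$. The bound on the averages of $m$ then gives
\[ |b(x)|\le C\int_{\R^n}\frac{m(y')\,dy'}{(s+|y'|)^{n+1}}\le\frac Cs. \]
In the same way, the points $x'$ with $|x-x'|\ge R's$ contribute at most $C/(R's)$, for any $R'\ge1$.

Now take a sequence of points $x$ with $s\le1/L$, and let $\tilde F(y',z')=s^2(\zeta F)(sy',z+sz')$. These $2$-forms have locally bounded mass, and they are closed on any given compact set. After extraction they converge to a closed $2$-form $F_\infty$ with measure coefficients. By \eqref{cone}, their supports accumulate only on the planes $\{z'=\tilde a\}$, where $\tilde a$ runs over the finite limits of $(a_i-z)/s$. Note that $|\tilde a|\ge1$.

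Near such a plane, $(z'-\tilde a)_lF_\infty=0$ for $l=1,2$. Differentiating gives $dz'_l\wedge F_\infty=0$, so $F_\infty$ is a multiple of $dz_1'\wedge dz_2'$. On each slice, the integral of $\tilde F_{z_1z_2}$ on a small disk around $\tilde a$ is $2\pi$ times the degree on its boundary. This degree is the sum of the $k_i$ for which $(a_i-z)/s\to\tilde a$, and so $F_\infty$ is determined. Since $\int_{\R^n}\nabla_z\Gamma(y',z')\,dy'=z'/(2\pi|z'|^2)$, the above bound on the tails yields $s(b(x)-b^0(z))\to0$. This proves \eqref{field}.

We deduce that, for fixed $\alpha\in(0,1-\delta)$ and $\lambda\in(0,1]$, uniformly in $|y|\le\e^\alpha$,
\begin{equation}\label{outer}
\frac12\int_{D_1\cap\{s\ge\lambda\e^\alpha\}}|b(y,z)|^2dz=\pi L\int_0^\alpha N+o(L).
\end{equation}
Indeed, $\int_{\{r_1\le s\le r_2\}}s^{-2}dz\le2\pi q\ln(r_2/r_1)$. So \eqref{field}, with a slightly larger $\alpha$ and with $R=1/\lambda$, allows us to replace $b$ by $b^0$. If $[\beta,\beta']$ consists of regular values, then $|b^0|=(|k_\cC|+o(1))/|z-a_\cC|$ on the part of $\{\e^{\beta'}\le s\le\e^\beta\}$ which surrounds $\cC$. This region thus contributes $\pi N(\beta)(\beta'-\beta)L+o(L)$. The remaining scales correspond to finitely many intervals of exponents of arbitrarily small total length, and they contribute an arbitrarily small multiple of $L$.

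\medskip

\emph{Step 3. Proof of (a).} Since $g(0,0)\to0$, we have $\frac12\int_{D_1}|b(0,z)|^2dz=\pi\theta L+o(L)$. In view of \eqref{outer}, it is enough to prove that
\begin{equation}\label{core}
\int_{\{s\le\e^{1-2\delta}\}}|b(0,z)|^2dz\le C(d)\Lambda^2\delta L+o(L).
\end{equation}
For $l\in\mathbb Z$, let $h_l(z)=2^{nl}\int_{B((0,z),2^{-l})}\zeta|F|$. With constants depending only on $d$,
\[ |b(0,z)|\le C\sum_l2^lh_l(z),\qquad\|h_l\|_{L^\infty}\le C\min(\Lambda,4^{-l}\e^{-2}),\qquad\|h_l\|_{L^1}\le C\Lambda4^{-l}. \]
The terms with $2^{-l}>\e^{1-3\delta}$ add up to at most $C\Lambda\e^{3\delta-1}$. As the domain in \eqref{core} has area at most $\pi q\e^{2-4\delta}$, they contribute $o(1)$. Denote by $\sum'$ the sum over the other indices. Then
\[ \int\Big({\sum_l}'2^lh_l\Big)^2\le2{\sum_{i\le l}}'2^{i+l}\|h_i\|_{L^\infty}\|h_l\|_{L^1}\le C\Lambda{\sum_i}'\|h_i\|_{L^\infty}\le C\Lambda^2(\delta L+1). \]
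This proves \eqref{core}.

\medskip

\emph{Step 4. Proof of (b).} Let $\mathcal J=\partial_{z_1}u\wedge\partial_{z_2}u$, so that $2|\mathcal J|\le|\nabla u|^2$. By \eqref{modica}, on $\cV_\sigma$ we have
\[ V\ge\frac12(1-|u|^2)|\mathcal J|+\frac{c_0}{10\e^2}\one_{\cV_{1/4}}. \]
On the slice $y=0$, we have $|u|>1-\sigma$ on the boundary of each of the disjoint disks $D(a_i,2C_1\rho)$. The degree formula gives
\[ \int_{D(a_i,2C_1\rho)}(1-|u|^2)|\mathcal J|\one_{\cV_\sigma}dz\ge|k_i|\int_{D_{1-\sigma}}(1-|w|^2)\,dw\ge\frac\pi2(1-4\sigma^2)|k_i|. \]
If some $k_i\ne0$, then $u(0,\cdot)$ has a zero. By Proposition \ref{p:point}, $|u|\le\frac34$ on a disk of radius $\e/C(d)$ around it. This provides the constant $c_1$.

\medskip

\emph{Step 5. Proof of (c).} Let $\alpha$ be regular and $r=\e^\alpha$. The bound on the averages of $g$ and \eqref{outer} give, for fixed $\lambda,\lambda'\in(0,1]$,
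\[ \int_{B^n_{\lambda'r}\times\{s\le\lambda r\}}e=\pi\omega_n(\lambda'r)^nL\Big(\theta-\int_0^\alpha N+o(1)\Big). \]
The balls $B_\cC(r):=B((0,a_\cC),r)$ are disjoint. Their union is contained in $B_r^n\times\{s\le r\}$, and it contains $B^n_{(1-2\lambda)r}\times\{s\le\lambda r\}$ for each $\lambda<\frac12$. Letting $\lambda\to0$, we get
\begin{equation}\label{drop}
\frac1{r^n}\sum_\cC\int_{B_\cC(r)}e=\pi\omega_nL\Big(\theta-\int_0^\alpha N+o(1)\Big).
\end{equation}

Let $[\beta,\beta']$ consist of regular values, and let $\e^{\beta'}\le r\le\e^\beta$. By \eqref{cone}, a point of $\cV'$ at time $0$ with $|y|\le r$ satisfies $|z-a_\cC|=o(r)$ for some $\cC$. Hence, uniformly in $r$,
\[ \sum_\cC\int_{B_\cC(r)}V\ge\int_{B^n_{(1-o(1))r}}\Pi_\sigma\,dy\ge(a-o(1))\,\omega_nr^n. \]
Also $r^{-n}\int_{B_\cC(r)}|\partial_tu||\nabla u|\le CL$, by the bound on $g$. We sum \eqref{ellmono} over the clusters, integrate from $\e^{\beta'}$ to $\e^\beta$, and use \eqref{drop} at both ends:
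\[ \pi\omega_nN(\beta)(\beta'-\beta)L+o(L)\ge2(a-o(1))\,\omega_n(\beta'-\beta)L-C\e^\beta L. \]
Therefore $N(\beta)\ge2a/\pi$.
\end{proof}

\subsection{End of the proof of Theorem \ref{t:flat}}

Every value of $N$ is at least $|k|$ and has the parity of $k$. Good points exist for large $\Lambda$, by \eqref{goodmeas}. Letting $\delta\to0$ in (a), we already get $\theta\ge|k|$.

Call an integer $\ell\ge1$ \emph{admissible} if for every $\Lambda$ there is $\delta$ with the following property: the integers given by Proposition \ref{p:slice} for these $\Lambda$ and $\delta$ satisfy $\sum|k_i|\ge\ell$, whatever $\sigma$, the subsequence and the good points.

\begin{claim}
If $\ell$ is admissible, then $\theta\ge N_\ell$, where $N_\ell$ is the least integer which is strictly larger than $\ell/2$ and has the parity of $k$.
\end{claim}

\begin{proof}
Since $c_1>0$ does not depend on $\sigma$, we can choose $\sigma$ and $a$ such that
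\[ \frac\pi4\ell<a<\frac\pi4(1-4\sigma^2)\ell+c_1. \]
For each $\Lambda$ and for $\e$ small, we have $\Pi_\sigma\ge a$ at every $\Lambda$-good point, since a sequence of exceptions would contradict (b). By \eqref{goodmeas}, the measure of $W_1\cap\{\Pi_\sigma<a\}$ tends to $0$.

Now fix a large $\Lambda$. By \eqref{goodmeas} and the maximal inequality, there are $\Lambda$-good points in $W_{1/2}$ at which the maximal function in $y$ of the indicator of that set tends to $0$. These points satisfy the assumption of (c). So for every $\delta$ we get $N\ge2a/\pi>\ell/2$, hence $N\ge N_\ell$. By (a), $\theta\ge(1-2\delta)N_\ell$, and we let $\delta\to0$.
\end{proof}

We apply the claim three times.
\begin{itemize}
\item If all the $k_i$ vanish, (a) gives $\theta\le C(d)\Lambda^2\delta$, which is false for small $\delta$. So $\ell=1$ is admissible. In particular, $\theta\ge2$ when $k=0$.
\item Let $|k|=1$ and $\theta>1$. If $\sum|k_i|=1$, then $N\equiv1$, which contradicts (a) for small $\delta$. As $\sum|k_i|$ is odd, $\ell=3$ is admissible. Hence $\theta\ge3$.
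\item Let $k=0$ and $\theta>2$. If $\sum|k_i|\le2$, then $N\le2$, which contradicts (a) for small $\delta$. As $\sum|k_i|$ is even, $\ell=4$ is admissible. Hence $\theta\ge4$.
\end{itemize}
This proves Theorem \ref{t:flat}, and with it Theorem \ref{thA}. \qed

\section{Sharp clearing-out and optimality}\label{s:sharp}

\subsection{The Gaussian density}

In the setting of Theorem \ref{thA}, let $p=(x,t)\in\Omega$. By \eqref{mono}, the function
\[ \mathcal G(p,s)=\int\chi^2G_p(\cdot,s)\,d\mu_*^s+C(t-s) \]
is non increasing in $s\in[t-r_0^2,t)$. Its limit as $s\to t$ does not depend on $\chi$. It is the Gaussian density $\Theta^P(p)$.

\begin{cor}\label{c:gauss}
The function $\Theta^P$ is upper semicontinuous, and $\Theta^P\ge\pi$ at \emph{every} point of $\Sigma$. In the open set $\{\Theta^P<2\pi\}$, we have $\nu_*^t=|J_*^t|=\pi\cH^n\llcorner\Sigma^t$ for a.e.\ $t$.
\end{cor}

\begin{proof}
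We have $\Theta^P(p)=\inf_s\mathcal G(p,s)$, and $\mathcal G(\cdot,s)$ is continuous. This gives the semicontinuity. Let $p=(x,t)$ be a point where $\nu_*^t$ has a tangent plane with density $\pi\theta(p)$. For $s<t$, let $r\to0$ in the inequality $\mathcal G((x,t+r^2),s)\ge\mathcal G((x,t+r^2),t)$. We obtain $\mathcal G(p,s)\ge\pi\theta(p)$, so that $\Theta^P(p)\ge\pi\theta(p)$.

By \eqref{gap}, $\Theta^P\ge\pi$ holds $\nu_*$-a.e., and therefore everywhere on $\Sigma=\Supp\nu_*$. Finally, $\theta<2$ in \eqref{gap} forces $\theta=\kappa=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
We may assume $\sigma\le\frac12$. If the statement fails, there are solutions with $\e\to0$ which satisfy the assumption and $|u_\e(0,1)|<1-\sigma$. By Proposition \ref{p:cauchy} with $T=2$, they satisfy \eqref{H} on $\R^d\times(0,2)$. By Proposition \ref{p:dec}, $(0,1)\in\Sigma$. But \eqref{globmono} gives $\Theta^P(0,1)\le(4\pi)^{-n/2}\eta<\pi$, which contradicts Corollary \ref{c:gauss}.

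Conversely, the stationary solution $\Psi(z/\e)$ vanishes at the origin, and its weighted energy is $(\pi(4\pi)^{n/2}+o(1))L$.
\end{proof}

\subsection{Optimality of the density bounds}\label{s:opt}

The following examples are drawn from the literature.

Let $d\ge3$ and $\theta\in\{1\}\cup[2,+\infty)$. By \cite[Theorem 1.10]{PS}, there are stationary solutions in a ball whose normalized energy converges to $\pi\theta\,\cH^{d-2}\llcorner P$. They satisfy \eqref{H}, so no value can be removed from $\{1\}\cup[2,+\infty)$ in Theorem \ref{thA}.

Next, take well-prepared data in a disk, with $q$ vortices of degrees $k_i=\pm1$ at distinct points. These vortices move on the time scale $|\ln\e|$, see \cite{Lin,JS98}. On bounded time intervals they therefore stay at their initial positions in the limit, each with mass $\pi$. Let the $q$ points tend slowly to a single one as $\e\to0$. A diagonal argument gives a sequence satisfying \eqref{H}, with $\theta=q$ and $\kappa=|\sum k_i|$. Adding dummy variables gives the same values in any dimension. In this way we obtain
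\[ (\kappa,\theta)=(0,2),\quad(0,4),\quad(1,1),\quad(1,3),\quad\text{and}\quad(\kappa,\kappa)\text{ for all }\kappa\ge2, \]
which are all the isolated values and endpoints in \eqref{gap}.

\end{document}
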